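# Strong Converses Are Edge Removal Properties at Every Scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosut and Kliewer showed that a discrete memoryless network has an exponentially strong converse exactly when an extra edge carrying $o(n)$ bits does not change its capacity region. They conjectured that the ordinary strong converse corresponds in the same way to an edge carrying boundedly many bits. This paper proves the conjecture for every network whose noise is *local*. This class contains all networks with independent receiver noises, of any topology, and almost every network on any given alphabets. The result is an identity of regions that holds at every sublinear scale $g$: the rates achievable with success probability $2^{-O(g)}$ are exactly those achievable reliably with $O(g)$ extra bits. For arbitrary networks the same holds up to a factor $\log(2n/g)$ in the number of bits. The proofs do not use the blowing-up lemma. They discard whole segments of a transmission and replay them with artificial noise.

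## I. Introduction

Consider several nodes that exchange independent messages over a memoryless network. The capacity region is rarely known, so it is natural to ask how it responds to small changes in the problem. One such change is to add or remove an edge of small capacity. This *edge removal* problem was posed in [2], [3], and has also been studied for encoders that cooperate over a low-rate link [4]. Another change is to tolerate a large probability of error. The *strong converse* states that this gains nothing, as long as the probability stays bounded away from one.

Following an observation of Gu [5], Kosut and Kliewer [1] related the two questions. They proved that strong converses imply edge removal properties. For discrete memoryless networks, they also proved that the exponentially strong converse is equivalent to insensitivity to an edge of $o(n)$ bits. They conjectured that the ordinary strong converse is equivalent to *very weak edge removal*, in which the edge carries a number of bits that may grow arbitrarily slowly. They established this for deterministic networks and for acyclic networks of independent point-to-point links.

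As far as we know, there has been no further progress on the conjecture. The method of [1] corrects received symbols one at a time through a causal blowing-up lemma. As noted there, it needs on the order of $\sqrt n$ corrections even when the success probability is constant.

Our contributions are as follows.

1. We prove the conjecture for all *local* networks (Theorem 2). Roughly, these are the networks whose noise can be reproduced from shared randomness and the communication that the network itself permits. They include all networks with independent receiver noises, with or without cycles, and all networks in which every node can signal every other.
2. For these networks we identify the regions themselves, whether or not a strong converse holds, and we do so at every scale between constant and linear.
3. For *all* discrete memoryless networks we prove the same correspondence up to a logarithmic factor (Theorem 3). At constant success probability, $\sqrt n$ bits are replaced by $O(\log n)$.
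4. We show that the correspondence fails for countably infinite alphabets (Proposition 12).

We do not settle the conjecture for non-local networks. There the logarithmic factor remains.

The idea is as follows. If a code succeeds with probability $2^{-f}$, conditioning on success changes its law by $f$ bits of relative entropy. Cut the block into $J\gg f$ segments. The two laws can then be coupled so that they disagree in only about $\sqrt{Jf}$ segments, and discarding a segment costs one bit however long it is. The difficulty is to replace a discarded segment. The required outcome may be rare, so repeating the transmission until it occurs takes too long. In a local network, the nodes can instead play the segment out with artificial noise taken from a shared list. The extra edge only has to name an entry of the list.

Several ingredients have earlier sources. Conditioning on success is used in [6], [7], and coupling by relative entropy goes back to Marton [8]. Selecting a sample from a shared list by its index is due to Harsha et al. [9], and the integral in (7) is related to the one studied in [10]. Rewinding is borrowed from interactive coding [11], and we use the coding theorem of Rajagopalan and Schulman [12]. Lemma 6 is a variant of the message coordination in [1], [13].

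Sec. II gives the model, and Sec. III states the main results. Sec. IV reduces them to a sampling problem, which is solved for local networks in Sec. V and for general networks in Sec. VI. Sec. VII gives applications, and Sec. VIII concludes.

## II. Model and Definitions

*Notation:* Logarithms have base 2, $D(\cdot\|\cdot)$ is relative entropy, and an overline denotes closure. We write
$$\Lambda(u)=u\log u-(u-1)\log e .$$
This function is convex and nonnegative, and it vanishes only at $u=1$. If $\rho=dQ/dP$, then $\mathbb E_P\Lambda(\rho)=D(Q\|P)$. Positive integers $m$ are always encoded with the Elias prefix code, of length at most $2\log m+1$.

### A. Network Model

We use the model of [1]. A network $\mathcal N$ has $d$ nodes, finite input and output alphabets $\mathcal X_i,\mathcal Y_i$, and a memoryless stationary transition law $p(y|x)$, where $x=(x_1,\dots,x_d)$ and $y=(y_1,\dots,y_d)$. Node $i$ is a *transmitter* if $|\mathcal X_i|>1$ and a *receiver* if $|\mathcal Y_i|>1$.

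In a code of length $n$ and rate $\mathbf R$, node $i$ has a message $W_i$ that is uniform on the cyclic group of order $\lceil 2^{nR_i}\rceil$. The messages are independent. At time $t$, node $i$ sends $X_{it}=\phi_{it}(W_i,Y_i^{t-1})$. At the end, each node $j$ estimates the messages it demands from $(W_j,Y_j^n)$. An error occurs if any estimate is wrong, and the error probability is averaged over the messages.

The *modified network* has two more nodes, $a$ and $b$. Every original node has a link of infinite capacity to $a$ and one from $b$. An edge from $a$ to $b$ carries $k$ bits in total, of which $\lfloor kt/n\rfloor$ have been sent by time $t$.

Let $\mathcal R(\mathcal N,n,\epsilon,k)$ be the set of rates of length-$n$ codes for the modified network with error probability at most $\epsilon$. Let $\mathcal C(\mathcal N,(\epsilon_n)_n,(k_n)_n)$ be the closure of the set of rates that lie in $\mathcal R(\mathcal N,n,\epsilon_n,k_n)$ for all large $n$. We omit $k$ when it is zero. The capacity region is $\mathcal C(\mathcal N,0^+)=\bigcap_{\epsilon>0}\mathcal C(\mathcal N,(\epsilon)_n)$.

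We use two standard facts. Shared or private randomness can be fixed without increasing the error probability. Also, by passing to random subsets of the messages, all these regions are closed under decreasing the rates.

### B. Strong Converses and Edge Removal at a Given Scale

A *scale* is a nondecreasing sequence $g=(g_n)_n$ with $1\le g_n\le n$ and $g_n=o(n)$.

**Definition 1.** For a sequence $g$ with $g_n\ge1$, let
$$\mathcal S_g=\overline{\bigcup_{K\in\mathbb N}\mathcal C\big(\mathcal N,(1-2^{-Kg_n})_n\big)},\qquad 
\mathcal E_g=\bigcap_{\epsilon>0}\ \overline{\bigcup_{K\in\mathbb N}\mathcal C\big(\mathcal N,(\epsilon)_n,(\lceil Kg_n\rceil)_n\big)} .$$

Thus $\mathcal S_g$ consists of the rates achievable with success probability $2^{-O(g_n)}$. The region $\mathcal E_g$ consists of the rates achievable with arbitrarily small error and $O(g_n)$ extra bits.

Write $\mathcal S_1,\mathcal E_1$ for the case $g_n=1$. By [1, Props. 2 and 4], the strong converse holds if and only if $\mathcal S_1=\mathcal C(\mathcal N,0^+)$. Likewise, very weak edge removal holds if and only if $\mathcal E_1=\mathcal C(\mathcal N,0^+)$.

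One direction of the correspondence is already known.

**Lemma 1** ([1, Lemma 6]). $\mathcal R(\mathcal N,n,\epsilon,k)\subseteq\mathcal R(\mathcal N,n,1-(1-\epsilon)2^{-k})$.

### C. Local Networks

Node $i$ *can signal* node $j$ if, for every $\beta>0$, some finite-length code on $\mathcal N$ conveys one bit from $i$ to $j$ with error probability at most $\beta$ for both values of the bit. This relation is transitive. Let $A(j)$ consist of $j$ and the nodes that can signal $j$.

If changing $x_i$ alone can change the marginal law of $Y_j$, then $i$ can signal $j$ by repetition. Hence this marginal law depends only on $x_{A(j)}$. Locality asks for a joint version of this fact.

**Definition 2.** The network is *local* if there are a finite random variable $S$ and functions $F_1,\dots,F_d$ such that, for every $x$,
$$\big(F_1(x_{A(1)},S),\dots,F_d(x_{A(d)},S)\big)\sim p(\cdot|x). \tag{1}$$

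*Remark 1.* An example of a non-local network is the Popescu–Rohrlich box [14]. It has two nodes with binary alphabets, $Y_1$ is uniform, and $Y_1\oplus Y_2=X_1X_2$. Neither node can signal the other, and the correlation cannot be produced from shared randomness.

## III. Deriving Strong Converses from Edge Removal Properties

The following are our main theorems.

**Theorem 2.** For every local network and every scale $g$,
$$\mathcal S_g=\mathcal E_g .$$
In particular, the strong converse holds if and only if the very weak edge removal property holds.

**Theorem 3.** For every discrete memoryless network and every scale $g$,
$$\mathcal E_g\subseteq\mathcal S_g\subseteq\mathcal E_{\tilde g},\qquad\text{where }\tilde g_n=g_n\log\frac{2n}{g_n}.$$
In particular, the strong converse holds whenever $O(\log n)$ extra bits do not enlarge the capacity region.

Both follow from a statement at finite blocklength, which is proved in Secs. IV–VI.

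**Theorem 4.** Fix $\mathcal N$ and $\gamma,\epsilon\in(0,1)$. There is a constant $K$ with the following property. Let $1\le f\le n$, and put $\lambda=f$ if $\mathcal N$ is local and $\lambda=f\log(2n/f)$ otherwise. If $K\lambda\le n$ and $\mathbf R\in\mathcal R(\mathcal N,n,1-2^{-f})$, then
$$\frac{n}{n'}\,\mathbf R\in\mathcal R(\mathcal N,n',\epsilon,k)\qquad\text{for all } n'\ge(1+\gamma)n\text{ and }k\ge K\lambda .$$

*Proof of Theorems 2 and 3.* Lemma 1 gives
$$\mathcal R(\mathcal N,n,\tfrac12,\lceil Kg_n\rceil)\subseteq\mathcal R(\mathcal N,n,1-2^{-(K+2)g_n}).$$
Hence $\mathcal E_g\subseteq\mathcal S_g$.

For the other direction, suppose that $\mathbf R\in\mathcal R(\mathcal N,n,1-2^{-K_0g_n})$ for some $K_0\in\mathbb N$ and all large $n$. Fix $\gamma,\epsilon\in(0,1)$. Given a large $n'$, put $n=\lfloor n'/(1+\gamma)\rfloor$ and $f=K_0g_{n'}$. Since $g$ is nondecreasing, $\mathbf R\in\mathcal R(\mathcal N,n,1-2^{-f})$. Since $f=o(n)$, we have $\lambda=o(n)$, so Theorem 4 applies.

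In the local case $\lambda=K_0g_{n'}$, and in every case $\lambda\le K_0\tilde g_{n'}$. Also $n/n'\ge1/(1+2\gamma)$ for large $n'$. Thus $\mathbf R/(1+2\gamma)$ is achievable with error $\epsilon$ using $O(\tilde g_{n'})$ bits, and using $O(g_{n'})$ bits in the local case. Let $\gamma\to0$, intersect over $\epsilon$, and take the closure over $\mathbf R$. ∎

*Remark 2.* If $g$ is a scale, then $\tilde g_n=o(n)$. So Theorem 3 contains the equivalence between weak edge removal and the exponentially strong converse in [1, Thm. 10].

## IV. Steering a Code

Fix a code of length $n$ on $\mathcal N$. Let $P$ be the law of $(\mathbf W,Y^n)$, where $\mathbf W$ is the vector of messages and $Y_t$ is the vector of outputs at time $t$. Let $\mathcal A$ be the event of correct decoding, and assume $P(\mathcal A)\ge2^{-f}$. Put $Q=P(\cdot|\mathcal A)$, so that $D(Q\|P)\le f$.

A *history* is a tuple $h=(\mathbf w,y^t)$. It determines all inputs up to time $t+1$. Put $\mu(h)=P(\mathcal A|h)$. For any history $h$ with $\mu(h)>0$ and any continuation $z$,
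$$Q(z|h)=P(z|h)\,\frac{\mu(h,z)}{\mu(h)} . \tag{2}$$

**Definition 3.** A *steering procedure* is a protocol on $\mathcal N$ that uses shared randomness and an observer. The observer sees all messages and outputs and can announce bits to all nodes. The procedure terminates almost surely, at a time that all nodes can determine from the announcements. At that time:

- each node $i$ holds a pair $(\tilde W_i,\tilde Y_i^n)$, and $(\tilde{\mathbf W},\tilde Y^n)\sim Q$;
- all nodes know the difference $\tilde{\mathbf W}-\mathbf W$.

The procedure uses the channel $n+T$ times, with $T\ge0$, and announces $B$ bits. We call $T$ the *overhead*.

The pair $(\tilde{\mathbf W},\tilde Y^n)$ is a *virtual* run of the original code. It need not agree with what happens on the channel. If the nodes hold the parts of a virtual history $h$ and apply the original encoders to it, then by memorylessness and stationarity the physical outputs have law $P(\cdot|h)$.

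**Lemma 5.** A steering procedure yields a code for the modified network, with the same message sets, any length $n'>n$ and any $k\ge1$. Its error probability is at most
$$\frac{\mathbb E T+(n'/k+3)\,\mathbb E B}{n'-n}. \tag{3}$$

*Proof.* Node $a$ acts as the observer. The edge $(a,b)$ carries at least one bit in any $\lceil n'/k\rceil$ consecutive steps. Allowing one step to reach $a$ and one to leave $b$, each announced bit takes at most $n'/k+3$ steps. The nodes ignore the channel while they wait. The procedure therefore finishes within $n+T+(n'/k+3)B$ steps. By Markov's inequality, this exceeds $n'$ with probability at most (3).

If the procedure finishes in time, the virtual run lies in $\mathcal A$. The original decoders then recover the demanded components of $\tilde{\mathbf W}$, and subtracting the known difference gives those of $\mathbf W$. Finally, fix all auxiliary randomness. ∎

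Both of our procedures begin with the same step.

**Lemma 6.** Without using the channel, and with at most $2f+1$ announced bits in expectation, the nodes can obtain $\tilde{\mathbf W}\sim Q_{\mathbf W}$ with $\tilde{\mathbf W}-\mathbf W$ known to all.

*Proof.* Let $\mathbf V_1,\mathbf V_2,\dots$ be shared independent uniform message vectors. The candidates $\mathbf W+\mathbf V_m$ are independent and uniform. The observer accepts candidate $m$ with probability $\mu(\mathbf W+\mathbf V_m)$ and announces the first accepted index. The accepted candidate has law $Q_{\mathbf W}$. The index is geometric with mean $1/P(\mathcal A)\le 2^f$, so the bound follows from Jensen's inequality. ∎

## V. Local Networks

We need the following theorem, stated for a fixed number of parties.

**Lemma 7** (Rajagopalan and Schulman [12]). Fix $m\ge2$. There is $\beta\in(0,\frac12)$ such that, for every $\delta>0$, there is a constant $c$ with the following property. Consider any deterministic $m$-party protocol of $r$ rounds, in each of which every party sends one bit to every other. It can be simulated in at most $cr$ rounds over independent binary symmetric channels with crossover probability $\beta$. For every choice of inputs, with probability at least $1-\delta$, every party learns the bits it would have received without noise.

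The failure probability in [12] is exponentially small in $r$. The form above follows by padding short protocols.

Now let $\mathcal N$ be local. Let $h$ be a history, let $I$ be an interval of times that immediately follows it, and let $s=(s_t)_{t\in I}$ be a sequence of values of $S$. Define a continuation $z(h,s)=(y_t)_{t\in I}$ recursively by
$$x_{it}=\phi_{it}(w_i,y_i^{t-1}),\qquad y_{jt}=F_j(x_{A(j),t},s_t). \tag{4}$$
By (1), if the $s_t$ are independent copies of $S$, then $z(h,s)\sim P(\cdot|h)$.

The observer can evaluate $z(h,s)$ for any number of sequences $s$ without using the channel. The next lemma lets the nodes realize the one it chooses.

**Lemma 8** (Replay). There is a constant $c$, depending only on $\mathcal N$, with the following property. Suppose that $|I|\le L$, each node knows its own part of $h$, and all nodes know $s$. Then there is a protocol of $cL$ channel uses, with shared randomness and no observer, after which every node has its own part of $z(h,s)$ with probability at least $\frac12$.

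*Proof.* Suppose that $i$ can signal $j$, and let $\beta\in(0,\frac12)$. We first build a binary symmetric channel from $i$ to $j$ with crossover probability $\beta$. Take a fixed code that conveys one bit with error probability at most $\beta$. Add a fresh shared uniform bit to its input and to its output. This makes the error event independent of the bit being sent. Node $j$ then flips the result with a suitable probability, so that the error probability is exactly $\beta$. Each use takes a bounded number of network uses, and uses at disjoint times are independent. We run all such channels one at a time, on a fixed schedule.

Partition the nodes into classes under mutual signalling. Order the classes so that no node can signal a node in an earlier class. All nodes $j$ of a class $C$ have the same set $A(j)=A$, and $A\setminus C$ is a union of earlier classes.

We treat the classes in order. Suppose that every node $i$ in an earlier class has computed $(x_{it})_{t\in I}$. The class $C$ is handled in two steps.

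1. Each $i\in A\setminus C$ sends $(x_{it})_{t\in I}$ to each $j\in C$ with a block code.
2. The nodes of $C$ simulate the following noiseless protocol using Lemma 7. For each $t\in I$ in turn, every $i\in C$ sends $x_{it}$ to the rest of $C$. Every $j\in C$ then knows $x_{A,t}$, and computes $y_{jt}$ and its next input from (4). If $|C|=1$, this step needs no communication.

There are at most $d^2$ block transmissions and at most $d$ simulations. By Shannon's coding theorem and Lemma 7, each can be done in $O(L)$ channel uses, with failure probability at most $1/(4d^2)$ for every input. The union bound completes the proof. ∎

**Lemma 9.** Let $\mathcal N$ be local, let $\theta\in(0,\frac12]$, and suppose that $1\le f\le\theta^2n/2$. Then there is a steering procedure with
$$\mathbb ET\le4c\theta n,\qquad \mathbb EB\le19f/\theta^2,$$
where $c$ is the constant of Lemma 8.

*Proof.* Put $J=\lceil f/\theta^2\rceil$, so that $J\le2f/\theta^2\le n$. Split the times $1,\dots,n$ into $J$ consecutive segments, each of length at most $L=\lceil n/J\rceil\le2n/J$. Choose the virtual messages by Lemma 6, and then treat the segments in order.

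*Procedure for one segment.* Let $h$ be the virtual history before the segment. Write $P_h,Q_h$ for the conditional laws of the outputs in the segment, and put
$$\rho=\frac{dQ_h}{dP_h},\qquad D_h=D(Q_h\|P_h),\qquad \pi(u)=P_h(\rho>u).$$
The total variation distance between $P_h$ and $Q_h$ is
$$q_h=\mathbb E_{P_h}(1-\rho)^+=\mathbb E_{P_h}(\rho-1)^+=\int_1^\infty\pi(u)\,du .$$

The nodes run the original code over the channel for this segment and obtain $Z\sim P_h$. The observer accepts $Z$ with probability $\min\{1,\rho(Z)\}$ and announces its decision. If $Z$ is accepted, it is appended to the virtual history. Otherwise, which happens with probability $q_h$, it is discarded and replaced as follows.

1. The observer draws $U\ge1$ with density $\pi(u)/q_h$.
2. The nodes share a fresh list $s^{(1)},s^{(2)},\dots$ of independent sequences of independent copies of $S$. The observer announces the first index $m$ with $\rho(z(h,s^{(m)}))>U$.
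3. The nodes replay $z(h,s^{(m)})$ using Lemma 8, and the observer announces whether all of them obtained the correct values. They repeat this until they succeed, and append the result to the virtual history.

*Law of the result.* Given $U=u$, the replacement has law $P_h(\cdot|\rho>u)$. Hence the appended segment equals $z$ with probability
$$P_h(z)\min\{1,\rho(z)\}+\int_1^\infty P_h(z)\,1\{\rho(z)>u\}\,du=P_h(z)\rho(z)=Q_h(z).$$
By induction, the whole virtual run has law $Q$.

Let $H_j$ be the virtual history before segment $j$. The chain rule gives
$$\sum_{j=1}^J\mathbb E D_{H_j}\le D(Q\|P)\le f. \tag{5}$$

*Overhead.* Pinsker's inequality gives $q_h\le\sqrt{D_h}$. By (5) and the Cauchy–Schwarz inequality, the expected number of discarded segments is at most $\sqrt{Jf}$. Each needs at most two replays in expectation. Therefore
$$\mathbb ET\le2cL\sqrt{Jf}\le4cn\sqrt{f/J}\le4c\theta n. \tag{6}$$

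*Announced bits.* Given $U=u$, the index $m$ is geometric with mean $1/\pi(u)$. Put $v=u^2\pi(u)$. Since $v\log(1/v)\le1$,
$$\pi(u)\log\frac1{\pi(u)}=2\pi(u)\log u+u^{-2}\,v\log\frac1v\le2\pi(u)\log u+u^{-2}.$$
Since $\int_1^r\log u\,du=\Lambda(r)$, integration gives
$$\int_1^\infty\pi(u)\log\frac1{\pi(u)}\,du\le2\,\mathbb E_{P_h}\big[\Lambda(\rho)1\{\rho>1\}\big]+1\le2D_h+1. \tag{7}$$

In expectation, the segment thus costs one bit for the decision, at most $q_h+2(2D_h+1)$ bits for the index, and at most $2q_h$ bits for checking the replays. The sum is at most $6+4D_h$. By (5) and Lemma 6,
$$\mathbb EB\le6J+4f+2f+1\le19f/\theta^2 .\qquad∎$$

## VI. General Networks

Without locality, the nodes cannot replay a segment. Instead we stop each segment before the likelihood ratio moves far from one, so that ordinary rejection sampling is efficient. The price is that the stopping times must be announced.

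**Lemma 10.** For every discrete memoryless network and every $\theta\in(0,\frac12]$, there is a constant $K_\theta$ with the following property. If $1\le f\le n/K_\theta$, there is a steering procedure with
$$\mathbb ET\le9\theta n,\qquad\mathbb EB\le K_\theta\,f\log(2n/f).$$

*Proof.* Let $p_{\min}$ be the smallest positive value of $p(y|x)$, and put
$$\kappa=p_{\min}\min\{\Lambda(1-\theta),\Lambda(1+\theta)\}\in(0,1),\qquad J=\Big\lceil \frac f{\theta\kappa}\Big\rceil .$$
For large $K_\theta$ we have $J\le n$. Split the block into $J$ segments, each of length at most $L=\lceil n/J\rceil\le 2n/J$. Choose the virtual messages by Lemma 6. The rest of the procedure consists of *stages*.

*Procedure for one stage.* Let $h$ be the current virtual history, and consider the segment that contains the next time step. Along a continuation of $h$, let $\tau$ be the first time, starting from the end of $h$, at which one of the following holds.

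- The segment ends at time $\tau$.
- The segment has not ended, and some output vector $y$ of positive probability at time $\tau+1$ satisfies $\mu(H_\tau,y)/\mu(h)\notin[1-\theta,1+\theta]$. Here $H_\tau$ is the history at time $\tau$. We call this an *exit*.

Then $\rho=\mu(H_\tau)/\mu(h)$ lies in $[1-\theta,1+\theta]$. By optional stopping, $\mathbb E_P[\rho|h]=1$.

The nodes run the original code over the channel from $h$ to the end of the segment. The observer computes $\tau$, accepts with probability $\rho/(1+\theta)$, and announces its decision. This is repeated from $h$ until a trial is accepted, which takes $1+\theta$ trials in expectation. By (2), the accepted $H_\tau$ has its correct law under $Q(\cdot|h)$.

The observer then announces whether there was an exit. If not, the stage is over. If so, it announces $\tau$ together with an output vector $Y_{\tau+1}$ drawn from $Q(\cdot|H_\tau)$. The nodes discard the physical outputs after time $\tau$ and append the announced one.

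Each stage extends the virtual history by at least one step, according to $Q$. Hence the final virtual run has law $Q$.

*Number of exits.* Let $\rho'$ be the value of $\mu$ at the end of a stage, divided by its value $\mu(h)$ at the start. Again $\mathbb E_P[\rho'|h]=1$. After an exit, $\rho'\notin[1-\theta,1+\theta]$ with conditional $P$-probability at least $p_{\min}$. Therefore
$$\mathbb E_Q[\log\rho'\,|\,h]=\mathbb E_P[\Lambda(\rho')\,|\,h]\ge\kappa\,P(\text{exit}|h)\ge\frac\kappa2\,Q(\text{exit}|h), \tag{8}$$
where the last step uses $\rho\le1+\theta\le2$.

Summed over the stages, $\log\rho'$ telescopes to $-\log\mu(\tilde{\mathbf W})$. Moreover,
$$\mathbb E_Q[-\log\mu(\mathbf W)]=-\log P(\mathcal A)-D(Q_{\mathbf W}\|P_{\mathbf W})\le f .$$
So (8) shows that the number $N$ of exits satisfies $\mathbb EN\le2f/\kappa$.

*Costs.* The first stages of the $J$ segments use the channel at least $n$ times in total, and $(1+\theta)n$ times in expectation. Every other stage follows an exit and uses the channel at most $2L$ times in expectation. Hence
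$$\mathbb ET\le\theta n+2L\,\mathbb EN\le\theta n+\frac{8nf}{J\kappa}\le9\theta n .$$

There are at most $J+N$ stages, each of which announces at most three decision bits in expectation. Each exit costs a further $\lceil\log L\rceil+\lceil\log\prod_j|\mathcal Y_j|\rceil$ bits. Both $J$ and $\mathbb EN$ are at most a constant times $f$, and $L\le2n/f$. Together with Lemma 6, this gives the bound on $\mathbb EB$. ∎

*Proof of Theorem 4.* Apply Lemma 9 if $\mathcal N$ is local, and Lemma 10 otherwise. Choose $\theta$ so that $\mathbb ET\le\gamma\epsilon n/4$. Since $f\le\lambda\le n/K$, the hypothesis of the lemma holds for large $K$. It gives $\mathbb EB\le K_1\lambda$, where $K_1$ depends only on $\mathcal N,\gamma,\epsilon$.

We have $n'-n\ge\gamma n'/2$, and both $k$ and $n'$ are at least $K\lambda$. By Lemma 5, the error probability is at most
$$\frac2\gamma\left(\frac{\mathbb ET}{n'}+\frac{\mathbb EB}{k}+\frac{3\,\mathbb EB}{n'}\right)\le\frac\epsilon2+\frac{8K_1}{\gamma K}.$$
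This is at most $\epsilon$ for large $K$. ∎

*Remark 3.* In Lemma 10, the logarithmic factor is spent only on announcing the exit times. All other announcements total $O(f)$ bits in expectation.

## VII. Applications

### A. Networks Covered by Theorem 2

**Proposition 11.** A network is local in either of the following cases.

1. The outputs $Y_1,\dots,Y_d$ are conditionally independent given the inputs.
2. For every receiver $j$, with at most one exception, $A(j)$ contains all transmitters.

*Proof.* Recall that the marginal law of $Y_j$ depends only on $x_{A(j)}$. In case 1, let $S$ consist of an independent sample of $Y_j$ for each $j$ and each value of $x_{A(j)}$.

In case 2, let $j_0$ be the exceptional receiver, or any node if there is no exception. Let $S$ contain a sample of $Y_{j_0}$ for each value of $x_{A(j_0)}$. Let it also contain an independent sample of the remaining outputs, drawn from their conditional law, for each value of $(x,y_{j_0})$. Node $j_0$ reads off its output from $x_{A(j_0)}$ and $S$. Every other receiver can determine $x$, hence $y_{j_0}$, and hence its own output. ∎

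Case 1 includes deterministic networks, networks of independent point-to-point links, and wireless networks with independent receiver noises. No assumption on the topology is needed. It therefore contains both classes for which [1] proved the conjecture.

Case 2 allows arbitrarily correlated noise. It includes:

- every two-way channel with positive capacity in at least one direction;
- every relay channel in which both the source and the relay can signal the destination;
- every two-user interference channel in which some receiver can be signalled by both senders;
- every network in which each node can signal each other node.

For fixed alphabets, case 2 can fail only if some receiver's marginal law does not depend on some other node's input. This confines $p$ to finitely many proper affine subspaces. So the conjecture holds on an open dense set of channels of full measure.

### B. Infinite Alphabets

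Kosut and Kliewer asked whether their results extend beyond finite alphabets. They do not extend without further assumptions. It is classical that the strong converse can fail for infinite alphabets [15], and the following example also satisfies edge removal.

**Proposition 12.** There is a memoryless point-to-point channel with countable alphabets and finite capacity that satisfies weak edge removal, but for which $\mathcal S_1$ contains every rate.

*Proof.* An input is a pair $(m,u)$ with $m\ge1$ and $u\in\{0,1\}^m$. It is delivered intact with probability $1/m$, and is otherwise replaced by an erasure. Let $r$ give mass $1/2$ to the erasure and mass $2^{-2m-1}$ to each pair $(m,u)$. Then
$$D\big(p(\cdot|m,u)\,\|\,r\big)\le1+\frac{2m+1}{m}\le4,$$
so the capacity $C$ is at most 4.

If $Z^n$ denotes the signals on the extra edge, then $I(W;Y^n,Z^n)\le nC+k$. By Fano's inequality, $o(n)$ extra bits do not increase the capacity.

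On the other hand, for any $R>0$, send the whole message $n$ times with $m=\lceil nR\rceil$. This succeeds with probability at least $1-(1-1/m)^n$, which tends to $1-e^{-1/R}>0$. ∎

## VIII. Conclusions

For local networks, a success probability of $2^{-O(g)}$ and an extra edge of $O(g)$ bits enlarge the achievable region in exactly the same way, at every sublinear scale. The case of constant $g$ proves the conjecture of Kosut and Kliewer for these networks. For all other discrete memoryless networks, the correspondence holds up to a logarithmic factor.

Two problems remain.

1. Can the factor $\log(2n/g)$ be removed for non-local networks? Our replay step fixes the noise of a segment in advance, which is impossible for a channel like the one in Remark 1.
2. For which continuous channels does the correspondence hold? Proposition 12 shows that some restriction is needed. Gaussian networks with power constraints are the natural next case.

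## References

[1] O. Kosut and J. Kliewer, "Strong converses are just edge removal properties," *IEEE Trans. Inf. Theory*, vol. 65, no. 6, 2019; arXiv:1706.08172.

[2] T. Ho, M. Effros, and S. Jalali, "On equivalence between network topologies," in *Proc. Allerton Conf.*, 2010.

[3] S. Jalali, M. Effros, and T. Ho, "On the impact of a single edge on the network coding capacity," in *Proc. Information Theory and Applications Workshop*, 2011.

[4] P. Noorzad, M. Langberg, and M. Effros, "Negligible cooperation: Contrasting the maximal- and average-error cases," arXiv:1911.10449.

[5] W. Gu, "On achievable rate regions for source coding over networks," Ph.D. dissertation, California Institute of Technology, 2009.

[6] W. Gu and M. Effros, "A strong converse for a collection of network source coding problems," in *Proc. IEEE Int. Symp. Inf. Theory*, 2009.

[7] H. Tyagi and S. Watanabe, "Strong converse using change of measure arguments," *IEEE Trans. Inf. Theory*, vol. 66, no. 2, 2020.

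[8] K. Marton, "A simple proof of the blowing-up lemma," *IEEE Trans. Inf. Theory*, vol. 32, no. 3, 1986.

[9] P. Harsha, R. Jain, D. McAllester, and J. Radhakrishnan, "The communication complexity of correlation," *IEEE Trans. Inf. Theory*, vol. 56, no. 1, 2010.

[10] D. Goc and G. Flamich, "On channel simulation with causal rejection samplers," in *Proc. IEEE Int. Symp. Inf. Theory*, 2024.

[11] L. J. Schulman, "Coding for interactive communication," *IEEE Trans. Inf. Theory*, vol. 42, no. 6, 1996.

[12] S. Rajagopalan and L. J. Schulman, "A coding theorem for distributed computation," in *Proc. 26th ACM Symp. Theory of Computing*, 1994, pp. 790–799.

[13] M. Langberg and M. Effros, "Source coding for dependent sources," in *Proc. IEEE Information Theory Workshop*, 2012.

[14] S. Popescu and D. Rohrlich, "Quantum nonlocality as an axiom," *Found. Phys.*, vol. 24, 1994.

[15] J. H. B. Kemperman, "On the Shannon capacity of an arbitrary channel," *Indag. Math.*, 1974.
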